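# Factors generated by finitely correlated states: factoriality, a finite test for the type, and genericity of type III₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohno proved that a C\*-finitely correlated state is a factor state if and only if it is mixing. We extend this to every translation-invariant state that is not orthogonal to the product of its half-chain restrictions, and we determine the centre under a weak split assumption. For all finitely correlated factor states, we determine the Murray–von Neumann type from the spectral radii of two finite matrices, and Connes' parameter λ from a zero–one law. Finally, we prove that almost every C\*-finitely correlated state of a given memory dimension generates a factor of type III₁. The only exceptional family is that of product states of qubits.

## 1. Known and new results

Let $d\ge2$, let $\mathfrak B=\bigotimes_{\mathbb Z}M_d$ with right shift $\gamma$, and let $\phi$ be a $\gamma$-invariant state. Write $\mathcal M=\pi_\phi(\mathfrak B)''$, with centre $\mathcal Z$ and cyclic vector $\xi$. For $I\subset\mathbb Z$, let $\phi_I$ be the restriction of $\phi$ to $\mathfrak B_I$, and let $\mathcal M_I=\pi_\phi(\mathfrak B_I)''$. For finite $I$, $\rho_I$ is the density matrix of $\phi_I$, and $\rho_n=\rho_{[1,n]}$. The normalised trace is $\operatorname{tr}$. Put
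$$L=(-\infty,0],\quad R_n=(n,\infty),\quad R=R_0,\qquad \beta_n=\tfrac12\|\phi_{L\cup R_n}-\phi_L\otimes\phi_{R_n}\|.$$

For $b\in\mathfrak B_R$ let $f_b=\phi(\,\cdot\,b)|_{\mathfrak B_L}$. The state is *finitely correlated* [FNW] if $\mathcal V=\{f_b\}$ is finite-dimensional. Its *minimal realisation* consists of the operators $\mathbb E_af_b=f_{a\gamma(b)}$ on $\mathcal V$, where $a\in M_d$ is placed at site 1.

The *C\*-finitely correlated* states are those generated by a completely positive (CP) map with finite-dimensional memory. They form a proper subclass [FLW].

### Previous results

Building on [FNW], Ohno [O, Theorem 2.3] proved that for C\*-finitely correlated states, factoriality, mixing and a peripheral-spectrum condition are equivalent. He showed that the centre is finite-dimensional and, using [St], that type III₀ does not occur. He distinguishes the remaining types through the infinite-volume modular operator. He computes its spectrum only for locally faithful quantum Markov states, refining [FM].

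Purely generated states with infinite-dimensional memory are treated in [BJKW]. Matsui [Ma] and Liu–Yi–Else [LYE] derive the split property from area laws, for states assumed to be factorial. Theorem A below has a classical counterpart for stationary processes, due to Berbee [Be].

I know of no earlier finite test for the type of a general finitely correlated state, and of no result on the generic type.

### New results

Call $\phi$ *weakly split* if it is normal in the GNS representation of $\phi_L\otimes\phi_R$. This holds whenever the mutual information $S(\phi\|\phi_L\otimes\phi_R)$ is finite, since finite relative entropy requires inclusion of supports in $\mathfrak B^{**}$.

**Theorem A (factoriality).**

1. If $\phi$ is weakly split, then $\mathcal Z$ is atomic, its atoms $z$ have finite $\gamma$-orbits, and $\lim\beta_n=1-\sum_z\phi(z)^2$.
2. An ergodic $\phi$ is weakly split if and only if $\beta_n<1$ for some $n$. In that case $p=\dim\mathcal Z<\infty$ and $\beta_n\to1-1/p$.
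3. If $\beta_n<1$ for some $n$, the following are equivalent: (i) $\mathcal M$ is a factor; (ii) $\phi$ is mixing; (iii) $\phi$ is ergodic for every $\gamma^k$, $k\ge1$; (iv) $\beta_n\to0$.

The hypothesis in part 3 cannot be dropped. The diagonal state of a nontrivial mixing process of entropy zero is mixing but not factorial.

**Theorem B (Connes' invariant).** Let $\phi$ be a weakly split factor state. For every $t\in\mathbb R$,
$$\lim_{n\to\infty}\big\|\operatorname{Tr}_{[n+1,2n]}\rho_{3n}^{\,1+it}\big\|_1=\begin{cases}1,&t\in T(\mathcal M),\\0,&t\notin T(\mathcal M).\end{cases}$$
The factor is semifinite, of type III$_\lambda$ with $0<\lambda<1$, or of type III₁, according as the limit equals 1 exactly on $\mathbb R$, on $\frac{2\pi}{\log\lambda}\mathbb Z$, or on $\{0\}$.

For a finitely correlated state, let $r_k$ be the spectral radius of the finite matrix
$$\Theta_k=\sum_{i_1,\dots,i_k=1}^d\mathbb E_{e_{i_1i_2}}\otimes\mathbb E_{e_{i_2i_3}}\otimes\dots\otimes\mathbb E_{e_{i_ki_1}}.$$

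**Theorem C (finite test).** Let $\phi$ be finitely correlated. Then $\phi$ is weakly split, and $\dim\mathcal Z$ is the number of eigenvalues of $\mathbb E_1$ of modulus one, counted with multiplicity. If $\phi$ is a factor state, exactly one row of this table applies.

| Condition | Type of $\mathcal M$ |
|---|---|
| $r_2=1$ | I$_\infty$, and $\phi$ is pure |
| $r_2=1/d$ | II₁, and $\phi=\operatorname{tr}$ |
| $1/d<r_2<1$ and $r_3=r_2^2$ | II$_\infty$ |
| $r_3>r_2^2$ | III$_\lambda$ with $0<\lambda\le1$ |

In the first three cases $\sup_n\|\rho_n\|\operatorname{rank}\rho_n<\infty$. In the last case the Rényi entropy density is strictly decreasing in its order. In particular, every locally faithful, nontracial, finitely correlated factor state is of type III.

Let $\mathcal P$ be the open cone of CP maps $E:M_d\otimes M_q\to M_q$ with positive definite Choi matrix. Its complement among the CP maps is null and nowhere dense. Put $E_a=E(a\otimes\cdot)$. By the Perron–Frobenius theorem [EH], $E_1$ has a simple, strictly dominant eigenvalue $r>0$. Its left and right eigenvectors $\ell,e$ are positive definite, and we normalise $\ell(e)=1$. Thus
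$$\phi_E(a_1\otimes\dots\otimes a_n)=r^{-n}\ell(E_{a_1}\cdots E_{a_n}e)$$
is a mixing C\*-finitely correlated state. Let $\mathcal M_E$ be its factor.

**Theorem D (generic type).** If $(d,q)\ne(2,1)$, then $\mathcal M_E$ is of type III₁ for all $E\in\mathcal P$ outside a set that is Lebesgue-null and meagre. The same holds within the set of unital CP maps.

For $(d,q)=(2,1)$ one obtains the Powers states, which are never of type III₁.

For an individual state, λ is determined here by a limit. I do not obtain a finite algorithm for it.

## 2. Proof of Theorem A

For any state $\omega$, the representation $\pi_\omega|_{\mathfrak B_I}$ is quasi-equivalent to $\pi_{\omega_I}$. Indeed, $\omega(b^*\cdot b)\le\|b\|^2\omega_I$ on $\mathfrak B_I$ for $b\in\mathfrak B_{I^c}$. Consequently, states that agree outside a finite set are quasi-equivalent.

Let $\mathcal Z_L,\mathcal Z_R\subset\mathcal Z$ be the centres of $\mathcal M_L,\mathcal M_R$. Since $\mathcal M_R=\mathfrak B_{[1,n]}\otimes\mathcal M_{R_n}$, we have $\mathcal Z_R=\bigcap_n\mathcal M_{R_n}$. This algebra is $\gamma$-invariant, and the same statements hold on the left. The state $\phi$ is faithful on $\mathcal Z$.

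**Part 1.** Multiplication extends to a normal surjection $\mathcal M_L\bar\otimes\mathcal M_R\to\mathcal M$. Hence $\mathcal Z=\mathcal Z_L\vee\mathcal Z_R$. Let $\tilde\phi$ be the pull-back of $\phi$. Its marginals are $\phi_L$ and $\phi_R$, so its support lies under that of $\phi_L\otimes\phi_R$.

Let $z$ be the unit of the diffuse part of $\mathcal Z_R$. Split it into projections $z_1,\dots,z_k\in\mathcal Z_R$ of equal weight. Choose local $0\le a_i\le1$ with $\|(a_i-z_i)\xi\|\le k^{-2}$. For large $N$,
$$x_k=\sum_i\gamma^{-N}(a_i)\otimes\gamma^{-N}(z_i)$$
is a positive contraction in $\mathcal M_L\bar\otimes\mathcal M_R$. It satisfies
$$(\phi_L\otimes\phi_R)(x_k)\le2/k,\qquad\tilde\phi(x_k)\ge\phi(z)-1/k.$$
The first bound and the inclusion of supports give $\tilde\phi(x_k)\to0$. Hence $z=0$ and $\mathcal Z_R$ is atomic. Since $\gamma$ preserves weights, every atom is periodic.

Now let $z$ be an atom of $\mathcal Z_R$. Shifting local approximants by multiples of its period gives contractions $a_k\in\mathfrak B_{(-\infty,-k]}$ with $a_k\xi\to z\xi$. A weak limit point $a$ lies in $\mathcal Z_L$ and satisfies $a\xi=z\xi$, so $a=z$. By symmetry, $\mathcal Z_L=\mathcal Z_R=\mathcal Z$.

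By weak compactness of unit balls, $2\beta_n$ decreases to the norm of $\tilde\phi-\phi_L\otimes\phi_R$ on
$$\bigcap_n\mathcal M_L\bar\otimes\mathcal M_{R_n}=\mathcal M_L\bar\otimes\mathcal Z.$$
On the summand $\mathcal M_L\otimes z$ this functional is $\phi(z\,\cdot)-\phi(z)\phi$, which has norm $2\phi(z)(1-\phi(z))$. Summing over the atoms proves part 1.

**Part 2.** If $\beta_n<1$, then $\phi$ and $\phi_L\otimes\phi_R$ are not disjoint. Thus the largest central projection $z$ for which $z\pi_\phi$ is quasi-contained in $\pi_{\phi_L\otimes\phi_R}$ is nonzero. The state $\phi_L\otimes\phi_R$ agrees with its translate outside one site, so $\gamma(z)=z$. Ergodicity gives $z=1$. The rest follows from part 1, because the atoms then form a single orbit.

**Part 3.** The implications (i)⇒(ii) and (iv)⇒(ii)⇒(iii) are standard. Under (iii), part 2 applies. Every atom is fixed by $\gamma^p$, so $p=1$. This gives (i) and (iv). ∎

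## 3. Proof of Theorem B

### 3.1 Modular preliminaries

We use the following facts about a factor $\mathcal N$ with separable predual [Co, Ta].

- For a faithful normal state $\psi$, the set $S(\mathcal N)\setminus\{0\}$ is the intersection of the sets $\operatorname{Sp}(\Delta_{\psi|e\mathcal Ne})\setminus\{0\}$ over nonzero projections $e$ in the centraliser. It is unchanged on passing to a corner.
- $T(\mathcal N)$ is $\mathbb R$, $\frac{2\pi}{\log\lambda}\mathbb Z$ or $\{0\}$ in the semifinite, III$_\lambda$ $(0<\lambda<1)$ and III₁ cases respectively.
- $T(\mathcal N_1\bar\otimes\mathcal N_2)=T(\mathcal N_1)\cap T(\mathcal N_2)$.
- If $t\in T(\mathcal N)$, some faithful normal state $\psi$ has $\sigma_t^\psi=\mathrm{id}$.

Write $s(\omega)$ for the support of $\omega$, and $\omega^{it}$ for the imaginary power of its Haagerup density, taken on the support. Thus $\omega^{it}\psi^{-it}\in\mathcal N$ is the Connes cocycle.

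If $\psi$ is faithful and $\sigma_t^\psi=\mathrm{id}$, then $\psi^{it}$ commutes with $\mathcal N$ and with all densities. So $w=\omega^{it}\psi^{-it}$ is a unitary of $s(\omega)\mathcal Ns(\omega)$. It implements $\sigma^\omega_t$ and satisfies $\omega(wx)=\omega(xw)$ for $x\in\mathcal N$. In particular,
$$\sigma_t^\omega=\mathrm{id}\ \Longrightarrow\ \omega^{it}=c\,s(\omega)\psi^{it}\quad\text{with }|c|=1.\tag{1}$$

Let $P=s(\phi)$ and regard $\xi$ as a vector in the standard bimodule $L^2(\mathcal M)$. Let $\Delta$ be the modular operator of $\phi$ on $P\mathcal MP$, and put $\Gamma=\operatorname{Sp}\Delta\setminus\{0\}$. Factoriality gives $\gamma^n(a)\to\phi(a)1$ weakly for $a\in\mathfrak B$.

**Lemma 1.** For $\mu\in\Gamma$ and $\varepsilon>0$ there is a local $a$ with $\|a\xi\|=1$ and $\|\xi a-\sqrt\mu\,a\xi\|\le\varepsilon$. Moreover,
$$\|\rho_I^{1/2}a-\sqrt\mu\,a\rho_I^{1/2}\|_2\le\varepsilon$$
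whenever $I$ is finite and $a\in\mathfrak B_I$. The same holds for all translates of $a$.

*Proof.* We have $\Delta^{1/2}x\xi=\xi x$ on the core $P\mathcal MP\xi$. The first assertion follows by Kaplansky density.

The positive form $\langle a\xi,\xi b\rangle$ satisfies $|\langle a\xi,\xi b\rangle|^2\le\phi(a^*a)\phi(bb^*)$. By [PW], the largest positive form on $\mathfrak B_I$ with this property is the geometric mean $\operatorname{Tr}(a^*\rho_I^{1/2}b\rho_I^{1/2})$. Hence
$$0\le\langle a\xi,\xi a\rangle\le\operatorname{Tr}(a^*\rho_I^{1/2}a\rho_I^{1/2})\qquad(a\in\mathfrak B_I).\tag{2}$$
Expanding the squared norms proves the second assertion. ∎

The next lemma is due to Størmer [St]; see also [O, Proposition 3.1]. We include a proof that covers nonfaithful states.

**Lemma 2.** $\Gamma=S(\mathcal M)\setminus\{0\}$. Hence type III₀ does not occur, and
$$T(\mathcal M)=\{t:\mu^{it}=1\text{ for all }\mu\in\Gamma\}=\{t:\sigma_t^\phi=\mathrm{id}\}.$$

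*Proof.* Let $0\ne e\le P$ be a projection in the centraliser, so that $e\xi=\xi e$. Take $a$ from Lemma 1, and put $a_n=\gamma^n(a)$ and $x_n=ea_ne$. Then $\|\xi x_n-\sqrt\mu\,x_n\xi\|\le\varepsilon$.

Choose a local contraction $b$ with $\|(e-b)\xi\|\le\varepsilon/\|a\|$. For large $n$ it commutes with $a_n$, so
$$\|[e,a_n]\xi\|\le\|a_n(e-b)\xi\|+\|(e-b)a_n\xi\|\le\varepsilon+3\varepsilon\mu^{-1/2}.$$
Multiplying on the right by $e$ gives $\|x_n\xi-a_ne\xi\|=O(\varepsilon)$. Also $\|a_ne\xi\|^2\to\phi(e)>0$. Thus $\mu$ lies in the modular spectrum of every such corner. This proves the equality. Finally, if $\Gamma=\{1\}$, then $\phi$ is a trace on $P\mathcal MP$ and $\mathcal M$ is semifinite. ∎

### 3.2 The case $t\notin T(\mathcal M)$

Choose $\mu\in\Gamma$ with $\mu^{it}\ne1$, and $a$ as in Lemma 1. Put $z=(1+it)/2$ and $y=\rho_{3n}^z$. The function $x\mapsto x^{1+it}$ is Lipschitz on $[0,\infty)$. Comparing matrix entries in an eigenbasis of $\rho_{3n}$ therefore gives
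$$\|ya-\mu^zay\|_2+\|a^*y-\mu^zya^*\|_2=O(\varepsilon)$$
for every translate of $a$ in the middle third. If $b$ is a contraction supported in the outer thirds, then
$$\operatorname{Tr}(y\,aa^*\,by)=\operatorname{Tr}(ya\,b\,a^*y)=\mu^{1+it}\operatorname{Tr}(by\,a^*a\,y)+O(\varepsilon).$$

Average over these translates. By the mean ergodic theorem, the averages of $aa^*$ and $a^*a$ can be replaced by $\phi(aa^*)=\mu+O(\varepsilon)$ and by $1$. The error is $o(1)$, uniformly in $b$. Hence
$$\mu\,|1-\mu^{it}|\,\sup_b|\operatorname{Tr}(\rho_{3n}^{1+it}b)|\le O(\varepsilon)+o(1).$$
The supremum is the norm in Theorem B, which therefore tends to zero. The same argument with $b=1$, on intervals of any length, gives
$$\operatorname{Tr}\rho_n^{1+it}\to0\qquad(t\notin T(\mathcal M)).\tag{3}$$

### 3.3 A martingale estimate

We use the variational expression of Pusz–Woronowicz and Kosaki [PW, Ko]. For a state $\omega$, a positive functional $\psi$ and $\theta>0$, put
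$$\Phi(x)=2\operatorname{Re}\omega(x)-\theta\omega(x^*x)-\psi(xx^*),\qquad G(\omega,\psi)=\sup_x\Phi(x)\in[0,1/\theta].$$
The function $G$ is jointly convex. By the Schwarz inequality, it does not increase when both functionals are composed with a unital CP map.

Let $\mathcal N_1\subset\mathcal N_2\subset\cdots$ be von Neumann algebras generating $\mathcal N_\infty$. Let $\omega,\psi$ be normal on $\mathcal N_\infty$ with $s(\omega)\le s(\psi)$, and let $\Omega$ be the GNS vector of $\omega$. A subscript $m\le\infty$ denotes restriction to $\mathcal N_m$. The relative modular operator $\Delta_m$ on $\overline{\mathcal N_m\Omega}$ satisfies
$$\|\Delta_m^{1/2}x\Omega\|^2=\psi(xs(\omega_m)x^*),\qquad\Delta_m^{it}\Omega=\psi_m^{it}\omega_m^{-it}\Omega.$$

**Lemma 3.** With $\Omega_m=(\Delta_m+\theta)^{-1}\Omega$, we have $\theta\|\Omega_m-\Omega_\infty\|^2\le G_\infty-G_m\to0$. Moreover, $\Delta_m^{it}\Omega\to\Delta_\infty^{it}\Omega$.

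*Proof.* For $x\in\mathcal N_m$, completing the square gives
$$\Phi(x)\le\langle\Omega,\Omega_m\rangle-\|(\Delta_m+\theta)^{1/2}(x\Omega-\Omega_m)\|^2,$$
with equality when $x=xs(\omega_m)$. Since $\mathcal N_m\Omega$ is a form core, $G_m=\langle\Omega,\Omega_m\rangle$ and
$$\theta\|x\Omega-\Omega_m\|^2\le G_m-\Phi(x).$$
Apply this, for both $m$ and $\infty$, to a maximising sequence in $\mathcal N_m$. This gives the inequality. Kaplansky density gives $G_m\to G_\infty$.

The functions $(x+\theta)^{-1}$ span a dense subspace of $C_0[0,\infty)$. So $f(\Delta_m)\Omega\to f(\Delta_\infty)\Omega$ for every $f$ in that space. For $\chi\in C_c(0,\infty)$ and $f(x)=x^{it}\chi(x)$,
$$\|\Delta_m^{it}\Omega-\Delta_\infty^{it}\Omega\|\le\|f(\Delta_m)\Omega-f(\Delta_\infty)\Omega\|+\sum_{j=m,\infty}\|\Omega-\chi(\Delta_j)\Omega\|.\tag{4}$$
The support assumption gives $\Omega\perp\ker\Delta_\infty$, and the last assertion follows. ∎

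### 3.4 The case $t\in T(\mathcal M)$

By Section 2, $\mathcal M_L$ and $\mathcal M_R$ are factors and $\mathcal M=\mathcal M_L\bar\otimes\mathcal M_R$. Choose faithful normal states $\psi_L,\psi_R$ on them with $\sigma_t=\mathrm{id}$, and put
$$w_L=\phi_L^{it}\psi_L^{-it},\qquad w_R=\phi_R^{it}\psi_R^{-it}.$$

Apply Lemma 3 with $\omega=\phi$, $\psi=\psi_L\otimes\phi_R$ and $\mathcal N_n=\mathcal M_L\otimes\mathfrak B_{[1,n]}=\gamma^n(\mathcal M_L)$. By (1), the $it$-th powers of $\psi_L\otimes\operatorname{Tr}$ and $\psi_L\circ\gamma^{-n}$ agree up to a phase. By (1) and Lemma 2, so do $\phi^{it}$ and $P(\psi_L\otimes\psi_R)^{it}$. Thus, up to phases,
$$\Delta_n^{it}\xi=\rho_n^{it}\gamma^n(w_L^*)\xi,\qquad\Delta_\infty^{it}\xi=w_R\xi.$$
It follows that $|\phi(w_R^*\rho_n^{it}\gamma^n(w_L^*))|\to1$.

Choose local contractions $a\in\mathfrak B_R$ and $b\in\mathfrak B_L$ with $\|(a-w_R^*)\xi\|\le\varepsilon$ and $\|(b-w_L^*)\xi\|\le\varepsilon$. First replace $w_L^*$ by $b$. For large $n$ we have $\rho_n^{it}\gamma^n(b)\in\mathcal M_R$, so $w_R^*$ can be moved to the right end inside $\phi_R$. Then replace it by $a$. This gives
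$$\liminf_n|\operatorname{Tr}(\rho_n^{1+it}\gamma^n(b)a)|\ge1-2\varepsilon.$$
The contraction $\gamma^n(b)a$ is supported within a fixed distance of the two ends of $[1,n]$. The norm in Theorem B is at most 1, so it tends to 1. ∎

## 4. Proof of Theorem C

We write $\asymp$ for two-sided bounds with constants independent of the lengths involved.

**Step 1: factorisation.** (For C\*-finitely correlated states, compare [HMO].) Choose self-adjoint $b_j\in\mathfrak B_R$ such that the $f_{b_j}$ form a basis of $\mathcal V$. Choose self-adjoint $a_i\in\mathfrak B_L$ with $\phi(a_ib_j)=\delta_{ij}$. Expanding in this basis gives, for $a\in\mathfrak B_L$ and $b\in\mathfrak B_R$,
$$\phi(a\gamma^n b)-\phi(a)\phi(b)=\sum_{i,j}\phi(ab_i)\,c_{ij}(n)\,\phi(a_jb),$$
where $c_{ij}(n)=\phi(a_i\gamma^nb_j)-\phi(a_i)\phi(b_j)$.

We have $\pm\phi(\cdot\,b_i)\le\|b_i\|\phi_L$ and $\pm\phi(a_j\,\cdot)\le\|a_j\|\phi_R$. Two-sided inequalities of this kind can be tensored. Hence
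$$\pm(\phi_{L\cup R_n}-\phi_L\otimes\phi_{R_n})\le\Big(\sum_{i,j}\|b_i\|\|a_j\||c_{ij}(n)|\Big)\phi_L\otimes\phi_{R_n}.$$
Taking $n=0$ shows that $\phi$ is weakly split. If $\phi$ is mixing, there is a gap length $g$ with
$$\tfrac12\phi_L\otimes\phi_{R_g}\le\phi_{L\cup R_g}\le\tfrac32\phi_L\otimes\phi_{R_g}.\tag{5}$$

**Step 2: the centre.** Since $\mathcal Z=\mathcal Z_R$, the map $z\mapsto f_z$ sends $\mathcal Z$ into $\mathcal V$. It is injective because $\mathcal Z=\mathcal Z_L$, and it intertwines $\gamma$ with $\mathbb E_1$. So its range is spanned by eigenvectors whose eigenvalues are roots of unity.

Conversely, let $\mathbb E_1f_b=\lambda f_b$ with $|\lambda|=1$. Any weak limit point $z$ of $\lambda^{-n}\gamma^n(b)$ is central and has $f_z=f_b$. Since $\mathbb E_1$ is power bounded, its unimodular eigenvalues have no nontrivial Jordan blocks. This proves the formula for $\dim\mathcal Z$.

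From now on, $\phi$ is a factor state.

**Step 3: Rényi densities.** Let $Z_n(\alpha)=\operatorname{Tr}\rho_n^\alpha$ for $\alpha>0$, $\alpha\ne1$. Deleting $g$ sites changes any Rényi entropy by at most $g\log d$ [vDH]. Together with (5), this gives $Z_{n+m}\asymp Z_{n+g+m}\asymp Z_nZ_m$. By Fekete's lemma,
$$Z_n(\alpha)\asymp e^{-n(\alpha-1)s_\alpha},\tag{6}$$
where $s_\alpha\in[0,\log d]$ is the Rényi density. With $s_1$ the mean entropy, $s_\alpha$ is nonincreasing in $\alpha$.

In the basis above, each entry of $\Theta_k^n$ is the trace of a product of $k$ matrices. Each matrix is the density of a functional $x\mapsto\phi(a_ix\gamma^n(b_j))$ on $\mathfrak B_{[1,n]}$, so it lies between $-C\rho_n$ and $C\rho_n$. Hölder's inequality gives $\|\Theta_k^n\|\le C'Z_n(k)$. Conversely, $Z_n(k)$ is a fixed matrix coefficient of $\Theta_k^n$. Therefore
$$r_k=e^{-(k-1)s_k}.$$
In particular, $1/d\le r_2\le1$ and $r_3\ge r_2^2$, and $r_3=r_2^2$ if and only if $s_2=s_3$.

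**Step 4: if $s_\alpha=s_\beta$ for some $\alpha\ne\beta$, then $\mathcal M$ is semifinite.** By monotonicity, we may assume that $\beta-1=p(\alpha-1)\ne0$ with $p>1$.

Let $p_i$ be the eigenvalues of $\rho_n$. Let $X_n$ be the random variable taking the value $\log p_i+ns_\alpha$ with probability $p_i$. By (6), $Y_n=e^{(\alpha-1)X_n}$ satisfies $\mathbf EY_n\ge c>0$ and $\mathbf EY_n^p\le C$. Choose $K$ with $CK^{1-p}\le c/3$. Then
$$\mathbf P(c/3\le Y_n\le K)\ge c/(3K).$$
So $\mathbf Ee^{-X_n^2}$ is bounded away from zero.

If $\mathcal M$ were of type III, (3) would give $\mathbf Ee^{itX_n}\to0$ for almost every $t$. Fourier inversion and dominated convergence would then give $\mathbf Ee^{-X_n^2}\to0$, a contradiction.

**Step 5: the converse.** Suppose $\mathcal M$ is semifinite. Then $\mathcal M_L,\mathcal M_R$ have normal semifinite traces $\tau_L,\tau_R$. Let $h_L,h_R$ be the densities of $\phi_L,\phi_R$. On
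$$\mathcal M=\mathcal M_L\otimes\mathfrak B_{[1,n+2g]}\bar\otimes\mathcal M_{R_{n+2g}}$$
use the trace $\tau=\tau_L\otimes\operatorname{Tr}\otimes\tau_R$, with the last factor translated. By Lemma 2, $\phi$ is a trace on $P\mathcal MP$, so its density is $P/\tau(P)$.

Trace out the first and last $g$ sites of the middle block. The resulting density $y$ is a sum of $d^{2g}$ compressions of $P/\tau(P)$. Hence $\|y\|\le d^{2g}/\tau(P)$, and the support of $y$ has trace at most $d^{2g}\tau(P)$. Applying (5) twice gives $y\ge\frac14h_L\otimes\rho_n\otimes h_R$. Therefore
$$\|h_L\|\|h_R\|\|\rho_n\|\le\frac{4d^{2g}}{\tau(P)},\qquad\tau_L(s(h_L))\,\tau_R(s(h_R))\operatorname{rank}\rho_n\le d^{2g}\tau(P).\tag{7}$$
Every state density $h$ satisfies $\|h\|\tau(s(h))\ge1$. Multiplying the two bounds gives
$$\|\rho_n\|\operatorname{rank}\rho_n\le4d^{4g}.$$
So all the $s_\alpha$ coincide.

**Step 6: the semifinite types.** If $\mathcal M$ is of type I, use the standard traces in (7). Then $\tau(P)$ is independent of $n$, so the ranks are bounded and $r_2=1$.

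If $r_2=1$, then (6) bounds $\|\rho_n\|$ from below, so $s_3=s_2=0$. By Steps 4 and 5, $\Delta=1$ and the ranks are bounded, say by $k$. Now $\langle a\xi,\xi a\rangle=\|PaP\xi\|^2$, so (2) gives $\dim P\mathcal MP\le k^2$.

On this matrix algebra, $\gamma$ is inner and has only scalar fixed points, by ergodicity. Hence $P\mathcal MP=\mathbb CP$. So $\phi$ is pure and $\mathcal M$ is of type I$_\infty$.

If $\mathcal M$ is of type II₁, then $\operatorname{tr}$ is normal on it, and $\operatorname{tr}(a)=\lim\operatorname{tr}(\gamma^na)=\phi(a)$. Thus $r_2=1/d$. Conversely, if $r_2=1/d$, then $\log d=s_2\le s_1\le S(\rho_n)/n$, so $\phi=\operatorname{tr}$. This proves the table.

Finally, if $\phi$ is locally faithful and $\mathcal M$ is semifinite, Step 5 gives $\|\rho_n\|\le Cd^{-n}$. Hence $r_2=1/d$. ∎

## 5. Proof of Theorem D

If $\mathcal M_E$ is not of type III₁, its modular group has a period $t>0$. We first show that this imposes a finite-volume constraint that holds even for very improbable eigenvectors of $\rho_n$. We then test the constraint at three temperatures to show that it cannot survive a deformation.

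### 5.1 Basic bounds

The state $\phi_E$ is unchanged if $E$ is replaced by
$$a\otimes c\mapsto r^{-1}e^{-1/2}E(a\otimes e^{1/2}ce^{1/2})e^{-1/2}.\tag{8}$$
So, when studying a given $E$, we may assume that it is unital, with $r=1$ and $e=1$.

Put $F(a\otimes c)=\operatorname{tr}(a)\ell(c)1$. Both $E$ and $F$ have positive definite Choi matrices. Hence $\kappa F\le E\le\kappa^{-1}F$ in the CP order, for some $\kappa\in(0,1)$. Inserting $F$ at site $j$ gives
$$\kappa\phi^{(j)}\le\phi\le\kappa^{-1}\phi^{(j)},\qquad\phi^{(j)}=\phi_{(-\infty,j)}\otimes\operatorname{tr}\otimes\phi_{(j,\infty)}.$$
It follows that, for every one-site operator $a$ in $[1,N]$,
$$\phi\asymp\phi_L\otimes\phi_R,\qquad\|\log\rho_N\|\le CN,\qquad\|\rho_N^{\pm1/2}a\rho_N^{\mp1/2}\|\le\kappa^{-1}\|a\|.\tag{9}$$

Also $\phi(a^*\cdot a)\le\kappa^{-2}\|a\|^2\phi$ for one-site $a$. Thus $x\xi=0$ implies $xa\xi=0$ for $x\in\mathcal M$. Iterating shows that $\phi$ is faithful on $\mathcal M$.

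The reflected state also comes from a map in $\mathcal P$, obtained by exchanging the two memory factors of the Choi matrix. We choose $\kappa$ to work for both maps.

### 5.2 A uniform finite-volume consequence of periodicity

Divide $N=n+2m$ sites into $n$ middle sites and $m$ sites at each end. Let $\mathcal K_m$ be the space of Hilbert–Schmidt operators on the $2m$ outer sites. The $N$-site algebra acts on $\mathcal K_m\otimes\mathbb C^{d^n}$, by left multiplication on the first factor.

A *datum* is a triple $(m,\zeta,\zeta')$ with $\zeta,\zeta'\in\mathcal K_m$ and $\|\zeta\|=1$. We say that $(E,t)$ *fits the datum within $\delta$* if, for every $n$, there is a phase $c_n$ such that
$$\|\rho_{n+2m}^{it}(\zeta\otimes v)-c_n\,\zeta'\otimes v\|\le\delta\tag{10}$$
for all unit vectors $v$ with $\langle v,\rho_nv\rangle\langle v,\rho_n^{-1}v\rangle\le2$.

Fix a countable set of data that is dense for each $m$.

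**Lemma 4.** If $t\in T(\mathcal M_E)$ and $\delta>0$, then $(E,t)$ fits one of these data within $\delta$.

*Proof.* Fix $n$ and $v$, and put $p=\langle v,\rho_nv\rangle$. Apply Section 3.3 to
$$\omega=\phi_L\otimes\langle v,\cdot\,v\rangle\otimes\phi_{R_n},\qquad\psi=\phi/p,\qquad\mathcal N_m=\mathfrak B_{[1-m,n+m]}.$$
We claim that
$$G_\infty-G_m\le2(1-\kappa)^m/\theta.\tag{11}$$
The proof adapts a convexity argument that Chen, Kato and Brandão [CKB] use for conditional mutual information.

Fix a left endpoint $l\le1$, and let $g_m$ be the value of $G$ on $\mathfrak B_{[l,n+m]}$. Both functionals extend to $\mathfrak B_{[l,n+m]}\otimes M_q$, by replacing the final $1\in M_q$ in their defining formulas with a variable. Let $\tilde g_m$ be the value of $G$ on these extensions.

The extensions at level $m+1$ arise from those at level $m$ by composition with $\mathrm{id}\otimes E$. Monotonicity gives
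$$g_m\le g_{m'}\le\tilde g_m\qquad(m'\ge m).$$
Write $E=\kappa F+(1-\kappa)E'$, where $E'$ is unital and CP. Since $F$ has scalar range, convexity and monotonicity give
$$\tilde g_{m+1}\le\kappa g_m+(1-\kappa)\tilde g_m.$$
Hence $\tilde g_{m+1}-g_{m+1}\le(1-\kappa)(\tilde g_m-g_m)$, and so $g_{m'}-g_m\le(1-\kappa)^m/\theta$. The reflected argument moves the left endpoint. This proves (11).

By (9), $\rho_N\asymp\rho_m\otimes\rho_n\otimes\rho_m$. The density of $\omega_m$ is $D=\rho_m\otimes|v\rangle\langle v|\otimes\rho_m$. Therefore
$$\langle\Omega,\Delta_m\Omega\rangle=p^{-1}\operatorname{Tr}(s(D)\rho_N)\le C,\qquad\langle\Omega,\Delta_m^{-1}\Omega\rangle=p\operatorname{Tr}(D^2\rho_N^{-1})\le2C.$$
So the spectral measures of $\Omega$ are tight on $(0,\infty)$, uniformly in $m,n,v$. By (11), Lemma 3 and (4), $\Delta_m^{it}\Omega\to\Delta_\infty^{it}\Omega$ *uniformly in $n$ and $v$*.

Identify $R_n$ with $R$ and write $\Omega=\xi_L\otimes v\otimes\xi_R$. Use the notation of Section 3.4. By (1), $\phi^{it}=c_n(\psi_L\otimes\operatorname{Tr}\otimes\psi_R)^{it}$, with $c_n$ independent of $v$. Hence
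$$\begin{aligned}p^{it}\Delta_m^{it}\Omega&=\rho_N^{it}(\rho_m^{-it}\xi_L\otimes v\otimes\rho_m^{-it}\xi_R),\\p^{it}\Delta_\infty^{it}\Omega&=c_n\,w_L^*\xi_L\otimes v\otimes w_R^*\xi_R.\end{aligned}$$
Project the outer factors onto $\mathfrak B_{[1-m,0]}\xi_L\otimes\mathfrak B_{[1,m]}\xi_R\cong\mathcal K_m$. For large $m$, this gives (10) with error $\delta/2$. A small change of $\zeta,\zeta'$ puts the datum in the countable set. ∎

### 5.3 Three temperatures

For self-adjoint $a\in M_d$, let $A=\sum_{j=1}^Na_j$ be the sum of its copies at the sites $1,\dots,N$.

**Lemma 5.** For $\alpha=0,1,2$ there are states $\nu_\alpha$ on $M_d$, real-analytic in $E\in\mathcal P$, such that
$$\operatorname{Tr}\big(\rho_N^\alpha(A/N-\nu_\alpha(a))^2\big)\big/\operatorname{Tr}\rho_N^\alpha\to0.\tag{12}$$
If $(d,q)\ne(2,1)$, they are linearly independent outside a proper analytic subset of $\mathcal P$.

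*Proof.* Take $\nu_0=\operatorname{tr}$ and $\nu_1=\phi_{\{1\}}$. For these, (12) is the mean ergodic theorem.

For $\alpha=2$, put $\Theta(a)=\sum_{i,j}E_{ae_{ij}}\otimes E_{e_{ji}}$. Then
$$\operatorname{Tr}(\rho_N^2\,x_1\otimes\dots\otimes x_N)=r^{-2N}(\ell\otimes\ell)\Theta(x_1)\cdots\Theta(x_N)(e\otimes e).$$
Let $\bar E(x)=E(x^{\mathsf T})^{\mathsf T}$. Transposition of the second memory factor conjugates $\Theta(1)$ to
$$c\mapsto(E\otimes\bar E)\Big(\sum_{i,j}e_{ij}\otimes e_{ij}\otimes c\Big),$$
with the tensor factors reordered in the obvious way. This map sends nonzero positive matrices to positive definite ones.

So $\Theta(1)$ has a simple, strictly dominant eigenvalue [EH], and both boundary vectors have nonzero overlap with the corresponding eigenvectors. One-point functions therefore converge to a limit $\nu_2(a)$ far from the ends. Two-point functions converge to $\nu_2(a)^2$ when the points are also far apart. This gives (12). Analyticity follows from simplicity of the dominant eigenvalues.

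Since $\mathcal P$ is connected, it remains to find one point of linear independence. If $q=1$ and $d\ge3$, take a product state whose density has at least three distinct eigenvalues.

If $q\ge2$, choose noncommuting invertible density matrices $\sigma_1$ and $\sigma_2=\dots=\sigma_q$ with $\operatorname{Tr}\sigma_1^2>\operatorname{Tr}\sigma_2^2$. For small $\varepsilon>0$, define a map in $\mathcal P$ by
$$E(a\otimes c)=\sum_{i,j=1}^q\big((1-\varepsilon)\delta_{ij}+\varepsilon/q\big)\operatorname{Tr}(\sigma_ia)\,c_{jj}\,e_{ii}.$$
The density of $\nu_1$ is $q^{-1}\sum_i\sigma_i$. At $\varepsilon=0$, the nonzero eigenvalues of $\Theta(1)$ are the numbers $\operatorname{Tr}\sigma_i\sigma_j$. Among them, $\operatorname{Tr}\sigma_1^2$ is simple and dominant. Hence the density of $\nu_2$ tends to $\sigma_1^2/\operatorname{Tr}\sigma_1^2$.

For small $\varepsilon$, the densities of $\nu_1$ and $\nu_2$ therefore do not commute. Together with the identity, they are linearly independent. ∎

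### 5.4 Rigidity

For self-adjoint $a\in M_d$, define
$$\mathcal U_a=\{E\in\mathcal P:\nu_1(a)>\max(\nu_0(a),\nu_2(a))\},\qquad E^u(x\otimes c)=E(e^{ua/2}xe^{ua/2}\otimes c).$$
The maps $E\mapsto E^u$ form a linear one-parameter group preserving $\mathcal P$.

**Lemma 6.** Let $E\in\mathcal U_a$ and $t>0$. There is a rational $\delta>0$ with the following property. If $(E,t)$ fits a datum within $\delta$, then $(0,t)$ is isolated among the pairs $(u,t')$ for which $(E^u,t')$ fits the same datum within $\delta$.

*Proof.* Take $\delta=\eta^2$, with a small rational $\eta$ to be chosen. Suppose that pairs $(u_k,t_k)\ne(0,t)$ converge to $(0,t)$ and fit the same datum $(m,\zeta,\zeta')$. Put
$$N=\lfloor\eta/(|u_k|+|t_k-t|)\rfloor,\qquad n=N-2m.$$
Along a subsequence, $Nu_k\to\eta\dot u$ and $N(t_k-t)\to\eta\dot t$, where $|\dot u|+|\dot t|=1$.

Below, $C$ and $O(\cdot)$ depend only on $E,a,t$, while $C_m$ may also depend on $m$. The symbol $o(1)$ refers to $k\to\infty$. Write $u=u_k$, $\rho=\rho_N$ and $K=\log\rho$. Let $\rho'$ be the $N$-site density of $\phi_{E^u}$.

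*Step 1: first-order expansion.* The Perron eigenvectors are positive definite and continuous in $u$. Hence, for a scalar $c>0$,
$$e^{-o(1)}\,e^{uA/2}\rho e^{uA/2}\le c\rho'\le e^{o(1)}\,e^{uA/2}\rho e^{uA/2}.\tag{13}$$
By (9), $B=\rho^{1/2}A\rho^{-1/2}$ has norm at most $CN$. We can write
$$e^{uA/2}\rho e^{uA/2}=\rho^{1/2}(1+X)\rho^{1/2},\qquad X=e^{uB^*/2}e^{uB/2}-1=u\operatorname{Re}B+O(\eta^2).\tag{14}$$

Put $Q_s=\rho^{1/2}(\rho+s)^{-1}$, so that $\int_0^\infty Q_s^2\,ds=1$. The resolvent expansion gives
$$\log\big(\rho^{1/2}(1+X)\rho^{1/2}\big)-K=\sum_{j\ge1}(-1)^{j-1}\int_0^\infty Q_sX\big(\rho(\rho+s)^{-1}X\big)^{j-1}Q_s\,ds.$$
The $j$-th term has norm at most $\|X\|^j$. By (13) and operator monotonicity of the logarithm,
$$\log\rho'=K+uW-\log c+O(\eta^2)+o(1),\qquad W=\int_0^\infty Q_s(\operatorname{Re}B)Q_s\,ds.$$
Here $\|W\|\le CN$. In an eigenbasis of $\rho$, with eigenvalues $p_i$,
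$$W_{ij}=h(\log(p_i/p_j))A_{ij},\qquad h(x)=\tfrac x2\coth\tfrac x2,\quad h(0)=1.$$

Put $\bar W=\int_0^1\rho^{-ist}W\rho^{ist}\,ds$. Duhamel's formula gives, for some phase $c'$,
$$c'\rho^{-it}(\rho')^{it_k}=1+i\eta V+O(\eta^2)+o(1),\qquad V=(t\dot u\,\bar W+\dot t\,K)/N.\tag{15}$$

*Step 2: use of the common datum.* Let $v$ be a unit eigenvector of $\rho_n$. It is admissible in (10) for $E$. By (13) and (14), applied on $n$ sites, it is also admissible for $E^u$ when $\eta$ is small and $k$ is large.

The two instances of (10) show that the expectation of $\rho^{-it}(\rho')^{it_k}$ in $\zeta\otimes v$ is within $2\delta$ of a phase independent of $v$. By (15), the expectation of $V$ is independent of $v$ up to $O(\eta)+o(1)$.

Let $\omega_\alpha$ be the state with density $\zeta\zeta^*\otimes\rho_n^\alpha/\operatorname{Tr}\rho_n^\alpha$. It is an average of these vector states. Therefore
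$$|\omega_\alpha(V)-\omega_{\alpha'}(V)|\le C\eta+o(1)\qquad(\alpha,\alpha'\in\{0,1,2\}).\tag{16}$$

*Step 3: the term $K$.* Put $H=1\otimes\rho_n$. By (9), $C_m^{-1}\rho\le H\le C_m\rho$, so $\|K-\log H\|\le\log C_m$. Along a further subsequence,
$$\frac{\omega_\alpha(K)}N\to y_\alpha:=\lim\frac{\operatorname{Tr}(\rho_n^\alpha\log\rho_n)}{n\operatorname{Tr}\rho_n^\alpha}.$$
Convexity of $\alpha\mapsto\log\operatorname{Tr}\rho_n^\alpha$ shows that $y_\alpha$ is nondecreasing. Jensen's inequality gives $y_0\le-\log d$, and subadditivity of entropy gives $y_1\ge-S(\rho_1)$. Since $\nu_1\ne\nu_0$,
$$-C\le y_0\le y_1\le y_2\le0,\qquad y_1-y_0\ge\log d-S(\rho_1)>0.\tag{17}$$

*Step 4: the term $\bar W$.* We show that $\omega_\alpha(\bar W)/N\to\nu_\alpha(a)$. Put
$$Y=\bar W/N-\nu_\alpha(a),\qquad b=A/N-\nu_\alpha(a),\qquad\pi_j=p_j^\alpha/\operatorname{Tr}\rho^\alpha.$$
Since $\alpha/2\le1$, operator monotonicity gives $H^{\alpha/2}\le C_m\rho^{\alpha/2}$. Also $\operatorname{Tr}\rho^\alpha\le C_m\operatorname{Tr}\rho_n^\alpha$. Using Cauchy–Schwarz and $Y=Y^*$, we obtain
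$$|\omega_\alpha(Y)|^2\le\frac{\|H^{\alpha/4}YH^{\alpha/4}\|_2^2}{\operatorname{Tr}\rho_n^\alpha}\le C_m\frac{\|\rho^{\alpha/4}Y\rho^{\alpha/4}\|_2^2}{\operatorname{Tr}\rho^\alpha}\le C_m\sum_{i,j}\pi_j|Y_{ij}|^2.$$

We have $|Y_{ij}|\le h(\log(p_i/p_j))|b_{ij}|$ and $h^4\le C\cosh$. By Cauchy–Schwarz again, the last sum is at most
$$C\Big(\sum_{i,j}\pi_j|b_{ij}|^2\Big)^{1/2}\Big(\sum_{i,j}\pi_j\Big(\frac{p_i}{p_j}+\frac{p_j}{p_i}\Big)|b_{ij}|^2\Big)^{1/2}.$$
The first factor tends to zero by (12). The second is bounded, because $\|\rho^{\pm1/2}b\rho^{\mp1/2}\|\le C$ by (9).

*Step 5: contradiction.* By (16), the three numbers
$$t\dot u\,\nu_\alpha(a)+\dot t\,y_\alpha\qquad(\alpha=0,1,2)$$
differ by at most $C\eta$. However, they cannot all be equal. If $\dot u=0$, equality contradicts $y_0<y_1$. If $\dot u\ne0$, equality makes $\nu_\alpha(a)$ monotone in $\alpha$, contrary to $E\in\mathcal U_a$.

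The tuples $(\dot u,\dot t,y_0,y_1,y_2)$ satisfying $|\dot u|+|\dot t|=1$ and (17) form a compact set. So the largest difference between the three numbers is at least some $c_0>0$ depending only on $E,a,t$. Choosing $\eta<c_0/C$ gives a contradiction. ∎

### 5.5 Conclusion

Let $\mathcal X=\{E\in\mathcal P:T(\mathcal M_E)\ne\{0\}\}$. This is exactly the set where the type is not III₁. By Theorem B, $\mathcal X$ is the projection of a Borel subset of $\mathcal P\times(0,\infty)$. Hence it is a Suslin set, so it is Lebesgue measurable and has the Baire property.

Fix $a$ and $E$. Consider the pairs $(u,t)$ with $E^u\in\mathcal U_a$ and $0<t\in T(\mathcal M_{E^u})$. Assign to each pair a rational $\delta$ by Lemma 6, and then a datum by Lemma 4. There are only countably many possible assignments. By Lemma 6, the pairs with a given assignment form a discrete, hence countable, subset of $\mathbb R^2$. Therefore
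$$\{u:E^u\in\mathcal X\cap\mathcal U_a\}\quad\text{is countable for every }E.$$

By Fubini's theorem, the Suslin set $\{(E,u):E^u\in\mathcal X\cap\mathcal U_a\}$ is null. Its section at any fixed $u$ is an invertible linear image of $\mathcal X\cap\mathcal U_a$. Hence $\mathcal X\cap\mathcal U_a$ is null. The Kuratowski–Ulam theorem shows in the same way that it is meagre.

As $a$ runs through a countable dense set, the sets $\mathcal U_a$ cover every point at which $\nu_0,\nu_1,\nu_2$ are linearly independent. By Lemma 5, the remaining points form a null, nowhere dense set. Thus $\mathcal X$ is null and meagre.

Finally, (8) identifies $\mathcal P$ diffeomorphically with the product of its unital part and $\{(r,e):r>0,\ e>0,\ \operatorname{tr}e=1\}$. The state depends only on the first factor. This proves the assertion for unital maps. ∎
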